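\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)},itemsep=0pt}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\Cpt}{\mathbb{K}}
\newcommand{\Bdd}{\mathbb{B}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\vN}{\mathcal{N}}
\newcommand{\htau}{\widehat{\tau}}
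\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spc}{spec}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\defeq}{\coloneqq}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\braket}{\langle}{\rangle}

\title{The odd spectral localiser via pairs of projections and a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Mesland used E-theory to show that the odd index pairing with an
unbounded Kasparov module is represented by spectrally truncated
quasi-projections. We derive their theorem, with weaker numerical
hypotheses, from the formula for the index map in K-theory and two
estimates on $2\times2$ matrices. We also prove the half-signature formula
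for the odd spectral localiser, including its semi-finite version, by
counting dimensions.
\end{abstract}

\tableofcontents

\section{Introduction}
This note gives a short proof of the main theorem of Li and Mesland
\cite[Theorem~4.8]{LM}. Their theorem computes the pairing of a unitary
$v\in A$ with an odd unbounded Kasparov $A$-$B$--module $(\mathcal A,E,D)$
from the part of $E\oplus E$ on which $D\oplus D$ is small. We prove it for
the same algebras, modules and cut-off functions, and obtain the same
representatives (Theorem~\ref{thm:main}). The two applications made in
\cite{LM} are the half-signature formula of Loring and Schulz-Baldes
\cite{LS17,LS19} and a case of its semi-finite analogue, due to
Schulz-Baldes and Stoiber \cite{SS}. Both follow here from one inequality
for a quadratic form (Theorem~\ref{thm:localiser} and
Corollary~\ref{cor:numerical}).

\subsubsection*{The odd index pairing}
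The pairing $\braket{[v],[D]}\in\K_0(\Cpt_B(E))$ is the index of the
Toeplitz operator $PvP+1-P$, where $P$ is a function of $D$ with limit $0$
at $-\infty$ and $1$ at $+\infty$. In \cite{LM} it is represented by a
quasi-projection $e_t$, built from $v$ and functions of $t^{-1}D$. The
class of $e_t$ is identified there by comparing two asymptotic morphisms.
Our observation is that $e_t$ lies close to an explicit \emph{projection}
$r_t$, which is, up to a rotation, the one that occurs in the formula for the
index map. So $t$ can be kept fixed, and E-theory is not needed.

\subsubsection*{The odd spectral localiser}
For $B=\C$, the spectral localiser $L_{\kappa,\lambda}$ is the compression of
\begin{equation}\label{eq:L}
 L_\kappa\defeq\begin{pmatrix}\kappa D&v\\ v^*&-\kappa D\end{pmatrix}
\end{equation}
to the spectral subspace of $D\oplus D$ for $[-\lambda,\lambda]$. We obtain
the theorem of Loring and Schulz-Baldes for unitaries in the following form.
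\begin{quote}
If $\norm{[D,v]}<\kappa^{-1}\le\lambda$, then $L_{\kappa,\lambda}$ is
invertible and its signature is twice the index of $PvP+1-P$.
\end{quote}
For comparison, \cite[Theorem~4.13]{LM} requires at least
$\kappa^{-1}>1600\norm{[D,v]}$ and $\kappa\lambda>400$. The usual
conditions \cite[Chapter~10]{DSW} are $\kappa^{-1}\ge12\norm{[D,v]}$ and
$\kappa\lambda>2$.

\subsubsection*{Outline}
\begin{enumerate}
\item Let $g_t$ be the projection obtained by putting $v=1$ in $e_t$, and
let $r_t$ be its conjugate by $v\oplus1$. The pair $(r_t,g_t)$ represents
the index pairing, and $e_t-r_t$ is bounded by two commutators.
\item If $e_t$ is close to $g_t$ on the upper spectral submodule, then the
direct sum of the lower block of $e_t$ and the upper block of $g_t$ is
within distance $\frac12$ of $r_t$. Cancelling the upper block of $g_t$
proves the main theorem.
\item Let $L_{\kappa,\lambda}$ have size $2n$ and let $j$ be the index.
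Truncating suitable vectors in the graph of $v$ gives a subspace of
dimension at least $n+j$ on which $L_{\kappa,\lambda}$ is positive definite.
By symmetry it is negative definite on a subspace of dimension at least
$n-j$. These numbers add up to $2n$, which gives the invertibility and the
signature at once.
\end{enumerate}

\subsubsection*{Related works}
The first proof of the half-signature formula \cite{LS17} already starts
from the index map, and continues with fuzzy spheres. The proofs in
\cite{LS19,SS,DSW} use spectral flow. Berkolaiko, Shapiro and White
\cite{BSW} have given an elementary spectral flow proof for lattice models.
Van den Dungen \cite{vdD} derives the spectral flow expression from a
Kasparov product, and quotes the invertibility of the truncation from
\cite{DSW}. These arguments combine a gap estimate with deformations that
decouple the truncated region from its complement. Step~(3) needs neither.
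All these papers concern Hilbert spaces. For Hilbert modules, Kaad
\cite{Kaad} has treated the even pairing. Several of the cited works also
cover even pairings or non-unitary $v$. Like \cite{LM}, we do not.

From \cite{LM} we take the operators $e_t$, $f_t$, $\Theta_t$ and the
congruence in Remark~\ref{rem:congruence}. The idea of bounding an
off-diagonal block by a diagonal entry of the equation $r^2=r$ is that of
\cite[Lemma~4.5]{LM}. No result of that paper is used. The projection $g_t$
is the familiar dilation of a positive contraction, and the description of
a Toeplitz index by a pair of conjugate projections is classical,
cf.~\cite{ASS}. We have not seen elsewhere the comparison of $e_t$ with
$r_t$, or the subspace used in step~(3).

\subsubsection*{Notation and convention}
The adjointable and compact operators on a Hilbert $B$-module $E$ are denoted
by $\End_B^*(E)$ and $\Cpt_B(E)$. For a closed ideal $J$ in a unital
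C*-algebra $M$, we put $J^+\defeq J+\C1$ and write $\pi$ for the quotient
map onto $M/J$, also on matrices. The characteristic function of a set $I$
is $\chi_I$. References to \cite{LM} are to the arXiv version.

\section{Preliminaries}

\subsection{Pairs of projections and quasi-projections}
Let $J$ be a closed ideal in a unital C*-algebra $M$. Two projections
$p,q\in\Mat_n(M)$ with $\pi(p)=\pi(q)$ have a \emph{difference class}
$[p,q]\in\K_0(J)$. It is the element $[(p,q)]-[(q,q)]$ in the K-theory of
$\{(a,b)\in M\oplus M\mid a-b\in J\}$, a split extension of $M$ by $J$.
By this definition, $[p,q]$ is unchanged by a homotopy of such pairs, by
conjugating both entries with the same unitary, and by adding to both
entries a projection orthogonal to them. It equals $[p]-[q]$ if
$p,q\in\Mat_n(J^+)$.

The index map $\partial\colon\K_1(M/J)\to\K_0(J)$ has the following
textbook description \cite[Proposition~9.2.2]{RLL}. If $u\in M/J$ is unitary
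and $z\in\Mat_2(M)$ is a partial isometry with $\pi(z)=0\oplus u$, then
\begin{equation}\label{eq:index_map}
 \partial[u]=[zz^*,z^*z].
\end{equation}

A \emph{quasi-projection} is a self-adjoint element $x$ with
$\norm{x^2-x}<\frac14$. For any self-adjoint $x$ with
$\frac12\notin\spc(x)$, we form the projection
$\kappa_0(x)\defeq\chi_{(1/2,\infty)}(x)$ and put $[x]\defeq[\kappa_0(x)]$.
If $\pi(x)=\pi(q)$ for a projection $q$, we put
$[x,q]\defeq[\kappa_0(x),q]$.

Let $x$ be self-adjoint and let $r,q$ be projections with
$\pi(x)=\pi(r)=\pi(q)$. Then
\begin{equation}\label{eq:close}
 \norm{x-r}<\tfrac12\quad\Longrightarrow\quad
 \tfrac12\notin\spc(x)\ \text{ and }\ [x,q]=[r,q].
\end{equation}
Indeed, $2r-1$ is unitary, so no element of the segment from $r$ to $x$
has $\frac12$ in its spectrum, and $\kappa_0$ turns the segment into a
homotopy of projections.

\subsection{Unbounded Kasparov modules}
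Let $A$ be a unital C*-algebra and $B$ a C*-algebra. An \emph{odd unbounded
Kasparov $A$-$B$--module} $(\mathcal A,E,D)$ consists of a Hilbert
$B$-module $E$ with a unital representation of $A$, a self-adjoint regular
operator $D$ on $E$ with compact resolvent, and a dense $*$-subalgebra
$\mathcal A\subseteq A$ whose elements preserve $\dom D$ and have bounded
adjointable commutators with $D$. We fix such a module and a unitary
$v\in\mathcal A$, and take $M=\End_B^*(E)$ and $J=\Cpt_B(E)$.

The operator $h(D)$ is compact for $h\in\mathrm C_0(\R)$. Hence, if
$h\colon\R\to[0,1]$ is continuous with limit $0$ at $-\infty$ and $1$ at
$+\infty$, then $\bar P\defeq\pi(h(D))$ is a projection independent of $h$.
It commutes with $\pi(A)$ \cite{BJ}, so $a\mapsto\bar P\pi(a)$ is the Busby
invariant of an extension of $A$ by $\Cpt_B(E)$. The \emph{index pairing} is
defined as the image of $[v]$ under the boundary map of this extension.
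By naturality of boundary maps,
\begin{equation}\label{eq:pairing}
 \braket{[v],[D]}=\partial\bigl[\bar P\pi(v)+1-\bar P\bigr]\in\K_0(\Cpt_B(E)).
\end{equation}
Its image in $\K_0(B)$ is the Kasparov product $[v]\times[D]$,
cf.~\cite[Section~7]{Kas}.

\section{Index pairing via a pair of projections}
Let $c,s\colon\R\to[0,1]$ be any continuous functions with $c^2+s^2=1$ and
$s(+\infty)=c(-\infty)=1$. For $t>0$, put $c_t\defeq c(t^{-1}D)$,
$s_t\defeq s(t^{-1}D)$ and $w_t\defeq\sqrt{c_ts_t}$. Then
\[
 \pi(s_t)=\bar P,\qquad\pi(c_t)=1-\bar P,\qquad\pi(w_t)=0 .
\]
The operators considered in \cite{LM} are
\[
 e_t\defeq\begin{pmatrix}s_t^2&w_tvw_t\\ w_tv^*w_t&c_t^2\end{pmatrix},\qquad
 f_t\defeq\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad
 \Theta_t\defeq\begin{pmatrix}c_t&s_t\\-s_t&c_t\end{pmatrix}.
\]
Both $\Theta_t$ and $V\defeq v\oplus1$ are unitary, so we have two projections
\[
 g_t\defeq\Theta_tf_t\Theta_t^*
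 =\begin{pmatrix}s_t^2&w_t^2\\ w_t^2&c_t^2\end{pmatrix},\qquad
 r_t\defeq Vg_tV^*
 =\begin{pmatrix}vs_t^2v^*&vw_t^2\\ w_t^2v^*&c_t^2\end{pmatrix}.
\]
Each of $e_t$, $g_t$ and $r_t$ is mapped by $\pi$ to $\bar P\oplus(1-\bar P)$.

\begin{proposition}\label{prop:pair}
For every $t>0$,
\[
 \braket{[v],[D]}=[r_t,g_t]\qquad\text{and}\qquad
 \norm{e_t-r_t}\le\norm{[s_t^2,v]}+\norm{[w_t,v]}.
\]
\end{proposition}

\begin{proof}
The partial isometry
\[
 z\defeq\Theta_t^*V\Theta_tf_t
 =\begin{pmatrix}0&c_tvs_t-s_tc_t\\0&s_tvs_t+c_t^2\end{pmatrix}
\]
satisfies $z^*z=f_t$, $zz^*=\Theta_t^*r_t\Theta_t$ and
$\pi(z)=0\oplus(\bar P\pi(v)+1-\bar P)$. By \eqref{eq:index_map} and
\eqref{eq:pairing}, the pairing is
$[\Theta_t^*r_t\Theta_t,f_t]=[r_t,g_t]$. The estimate is read off from
\[
 e_t-r_t=\begin{pmatrix}[s_t^2,v]v^*&[w_t,v]w_t\\ w_t[w_t,v]^*&0\end{pmatrix}.
 \qedhere
\]
\end{proof}

\section{Spectral truncation of the index pairing}

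\subsection{Spectral decompositions}
Given a projection $Q$, we denote the diagonal blocks of an operator $T$ by
\[
 p^T\defeq QTQ,\qquad q^T\defeq(1-Q)T(1-Q).
\]

\begin{definition}\label{def:decomposition}
A \emph{spectral decomposition} with threshold $\lambda$ is an orthogonal
decomposition $E\oplus E=E_\lambda^\downarrow\oplus E_\lambda^\uparrow$
for which $f_t$ and $\Theta_t$ are diagonal, and such that
$\mathcal D\defeq D\oplus D$ satisfies
$\braket{\mathcal D\xi,\mathcal D\xi}\ge\lambda^2\braket{\xi,\xi}$ on
$E_\lambda^\uparrow\cap\dom\mathcal D$. We then let $Q$ be the projection onto
$E_\lambda^\downarrow$, and write $p^e_{t,\lambda}$, $q^e_{t,\lambda}$ for the
blocks of $e_t$, and likewise for $f_t$, $g_t$ and $\Theta_t$.
\end{definition}

\begin{remark}
Diagonality is the only part of this definition that we use. It is not listed in
\cite[Definition~4.1]{LM}, but it is asserted before Lemma~4.7 there and
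used in the proof of Theorem~4.8. It holds whenever $Q$ is a spectral
projection of $\mathcal D$, and it cannot be omitted. Take $A=B=E=\C$, $v=1$,
$E_\lambda^\uparrow=\C(1,1)$, and let $D$ be a sufficiently large negative
number. Then all other hypotheses of \cite[Theorem~4.8]{LM} hold, but
$p^f_{t,\lambda}=\frac12$ is not a quasi-projection.
\end{remark}

If $Q$ is not compact, then $p^e_{t,\lambda}$ need not lie in
$\Mat_2(\Cpt_B(E)^+)$, so we must say what its formal difference with
$p^f_{t,\lambda}$ means. The partial isometry $\Theta_tQf_t$ identifies
$p^f_{t,\lambda}$ with $p^g_{t,\lambda}$, which is a compact perturbation of
$p^e_{t,\lambda}$. When $p^e_{t,\lambda}$ is a quasi-projection, we
therefore read the formal difference as
\begin{equation}\label{eq:formal}
 [p^e_{t,\lambda}]-[p^f_{t,\lambda}]=[p^e_{t,\lambda},p^g_{t,\lambda}]
 \in\K_0(\Cpt_B(E)).
\end{equation}

\begin{remark}
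Whenever $p^e_{t,\lambda}$ does lie in $\Mat_2(\Cpt_B(E)^+)$,
equation \eqref{eq:formal} holds with the ordinary meaning of its left-hand
side. For this it suffices that $\Theta_tQf_t\in\Mat_2(\Cpt_B(E)^+)$, which is
obvious if $Q$ is compact. In general, diagonality gives $Q=Q_1\oplus Q_2$ with
$Q_2$ commuting with $c_t$, hence with $s_t$. The non-zero entries $s_tQ_2$ and
$c_tQ_2$ of $\Theta_tQf_t$ are then the square roots of the diagonal entries of
$p^g_{t,\lambda}\in\Mat_2(\Cpt_B(E)^+)$.
\end{remark}

\subsection{Truncating the pair of projections}

\begin{lemma}\label{lem:truncation}
Let $J$ be a closed ideal in a unital C*-algebra $M$. Let $e\in\Mat_2(M)$ be
self-adjoint, and let $r,g,Q\in\Mat_2(M)$ be projections with
$\pi(e)=\pi(r)=\pi(g)$ and $Qg=gQ$. If
\[
 \eta\defeq\norm{e-r}+\norm{q^e-q^g}\le\tfrac18,
\]
then $p^e$ is a quasi-projection and $[p^e,p^g]=[r,g]$.
\end{lemma}

\begin{proof}
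Put $m\defeq(1-Q)rQ$. From $r^2=r$ we get $mm^*=q^r-(q^r)^2$. The positive
contraction $q^r$ is within $\eta$ of the projection $q^g$, so its spectrum
lies in $[0,\eta]\cup[1-\eta,1]$. Hence $\norm m^2\le\eta$, and
\[
 \norm{p^e+q^g-r}
 =\norm*{\begin{pmatrix}p^e-p^r&-m^*\\-m&q^g-q^r\end{pmatrix}}
 \le\eta+\sqrt\eta<\tfrac12 .
\]
Since $\pi(p^e+q^g)=\pi(g)$, it follows from \eqref{eq:close} that
$\frac12\notin\spc(p^e)$ and
\[
 [r,g]=[p^e+q^g,\,p^g+q^g]=[p^e,p^g].
\]
Finally, $\norm{e-r}\le\frac18$ gives $-\frac18\le p^e\le\frac98$. On this
interval $\abs{x^2-x}<\frac14$ except at $x=\frac12$, so $p^e$ is a
quasi-projection.
\end{proof}

\begin{theorem}[{cf.~\cite[Theorem~4.8]{LM}}]\label{thm:main}
Let $A$ be unital, $(\mathcal A,E,D)$ an odd unbounded Kasparov
$A$-$B$--module, $v\in\mathcal A$ a unitary and $t>0$. Let
$(E_\lambda^\downarrow,E_\lambda^\uparrow)$ be a spectral decomposition with
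\[
 \norm{q^e_{t,\lambda}-q^\Theta_{t,\lambda}q^f_{t,\lambda}
 (q^\Theta_{t,\lambda})^*}\le\delta .
\]
Suppose that one of the following holds\textup:
\begin{enumerate}
\item $\norm{[s_t^2,v]}+\norm{[\sqrt{c_ts_t},v]}+\delta\le\frac18$\textup;
\item as in \cite{LM}, there are $R,\varepsilon>0$ with
$\varepsilon+\delta<\frac1{400}$ and $t>2\varepsilon^{-1}R\norm{[D,v]}$,
such that the commutators of $v$ with $c_t$, $s_t$ and $\sqrt{c_ts_t}$ have
norm at most $Rt^{-1}\norm{[D,v]}$.
\end{enumerate}
Then $p^e_{t,\lambda}$ is a quasi-projection and $p^f_{t,\lambda}$ is a
projection, both are supported on $E_\lambda^\downarrow$, and
\[
 \braket{[v],[D]}=[p^e_{t,\lambda}]-[p^f_{t,\lambda}]\in\K_0(\Cpt_B(E)).
\]
\end{theorem}

\begin{proof}
Under (2), the sum in (1) is less than
$\varepsilon+\frac12\varepsilon+\delta<\frac3{800}$, so we may assume (1).
As $Q$ commutes with $f_t$ and $\Theta_t$, it commutes with $g_t$, the block
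$p^f_{t,\lambda}$ is a projection, and
$q^\Theta_{t,\lambda}q^f_{t,\lambda}(q^\Theta_{t,\lambda})^*=q^g_{t,\lambda}$.
By Proposition~\ref{prop:pair}, Lemma~\ref{lem:truncation} applies to
$e_t,r_t,g_t$ and $Q$, and
\[
 \braket{[v],[D]}=[r_t,g_t]=[p^e_{t,\lambda},p^g_{t,\lambda}]
 =[p^e_{t,\lambda}]-[p^f_{t,\lambda}].\qedhere
\]
\end{proof}

\subsection{The signature of the spectral localiser}\label{sec:localiser}
In \cite{LM}, the half-signature formula is deduced from the theorem above by
estimating the commutators for a particular choice of $c$ and $s$. A direct
argument is shorter, and treats the semi-finite case at the same time.

Let $\vN\subseteq\Bdd(\Hil)$ be a von Neumann algebra with a faithful normal
semi-finite trace $\htau$, and let $\Cpt_{\htau}$ be the closed ideal
generated by the projections of finite trace. The \emph{dimension} of the
range of a projection in $\vN$ or $\Mat_2(\vN)$ means its trace, and
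signatures are measured with this dimension. The case $B=\C$ is that of
$\vN=\Bdd(\Hil)$ with the usual trace. In this subsection, $D$ is a
self-adjoint operator affiliated with $\vN$ whose spectral projections for
bounded intervals have finite trace. The unitary $v\in\vN$ and its adjoint
preserve $\dom D$, and $\gamma\defeq\norm{[D,v]}<\infty$.

We recall how the numerical index is defined. The projection
$P\defeq\chi_{(0,\infty)}(D)$ commutes with $v$ modulo $\Cpt_{\htau}$
\cite{BJ,CP}, so $T_v\defeq PvP+1-P$ is unitary modulo $\Cpt_{\htau}$. For
any $T\in\vN$ that is invertible modulo $\Cpt_{\htau}$, both terms of
\[
 \ind T\defeq\dim\ker T-\dim\ker T^*
\]
are finite, and $\ind T$ depends only on $T$ modulo $\Cpt_{\htau}$
\cite[Appendix~B]{PR}. For $B=\C$, the integer $\ind T_v$ is the pairing
\eqref{eq:pairing}.

Fix $\kappa,\lambda>0$. Let $P_-$, $P_0$ and $P_+$ be the spectral
projections of $D$ for $(-\infty,-\lambda)$, $[-\lambda,\lambda]$ and
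$(\lambda,\infty)$. Let $L_{\kappa,\lambda}$ be the compression of
\eqref{eq:L} to $\Hil_\lambda\defeq P_0\Hil\oplus P_0\Hil$.

\begin{lemma}\label{lem:positivity}
Let $\kappa\lambda\ge1$. If $y\in\Hil$ satisfies $P_-y=0$ and $P_+vy=0$, then
$\zeta_y\defeq(P_0vy,P_0y)\in\Hil_\lambda$ satisfies
\[
 \braket{\zeta_y,L_{\kappa,\lambda}\zeta_y}\ge(1-\kappa\gamma)\norm y^2 .
\]
\end{lemma}

\begin{proof}
Put $x\defeq vy$, and decompose $x=x_-+x_0$ and $y=y_0+y_+$ according to
$P_-,P_0,P_+$. Let $\omega\defeq\norm{x_-}^2+\norm{y_+}^2$. We have
\begin{equation}\label{eq:form}
 \braket{\zeta_y,L_{\kappa,\lambda}\zeta_y}
 =2\Re\braket{x_0,vy_0}
 +\kappa\bigl(\braket{x_0,Dx_0}-\braket{y_0,Dy_0}\bigr).
\end{equation}
Expanding $\norm{x-x_0-vy_0}^2\ge0$, with $\braket{x,x_0}=\norm{x_0}^2$ and
$\braket{x,vy_0}=\norm{y_0}^2$, gives
\begin{equation}\label{eq:first}
 2\Re\braket{x_0,vy_0}\ge\norm{x_0}^2+\norm{y_0}^2-\norm y^2
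 =\norm y^2-\omega .
\end{equation}

Since $y$ need not lie in $\dom D$, we estimate the other term by means of
\[
 D_k\defeq D(1+k^{-2}D^2)^{-1}
 =\tfrac{k^2}2\bigl((D+\ii k)^{-1}+(D-\ii k)^{-1}\bigr),\qquad k>0 .
\]
The identity
$[(D\pm\ii k)^{-1},v]=-(D\pm\ii k)^{-1}[D,v](D\pm\ii k)^{-1}$ shows that
$\norm{[D_k,v]}\le\gamma$. So
$\braket{x,D_kx}-\braket{y,D_ky}=\braket{x,[D_k,v]y}\ge-\gamma\norm y^2$,
that is,
\[
 \braket{x_0,D_kx_0}-\braket{y_0,D_ky_0}
 \ge\braket{x_-,\abs{D_k}x_-}+\braket{y_+,\abs{D_k}y_+}-\gamma\norm y^2 .
\]
Let $k\to\infty$. The spectral measures of $x_-$ and $y_+$ are carried by the
complement of $[-\lambda,\lambda]$, so monotone convergence yields
\begin{equation}\label{eq:second}
 \braket{x_0,Dx_0}-\braket{y_0,Dy_0}\ge\lambda\omega-\gamma\norm y^2 .
\end{equation}
By \eqref{eq:first} and \eqref{eq:second}, the expression \eqref{eq:form} is
at least $(1-\kappa\gamma)\norm y^2+(\kappa\lambda-1)\omega$.
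\end{proof}

\begin{theorem}\label{thm:localiser}
If $\norm{[D,v]}<\kappa^{-1}\le\lambda$, then $L_{\kappa,\lambda}$ is
invertible and
\[
 \tfrac12\sig(L_{\kappa,\lambda})=\ind T_v .
\]
\end{theorem}

\begin{proof}
Put $n\defeq\dim P_0\Hil$, $j\defeq\ind T_v$ and
$\mu\defeq\frac12(1-\kappa\gamma)>0$. The vectors $y$ of
Lemma~\ref{lem:positivity} form the kernel of
\[
 T\defeq P_+v(1-P_-)+P_- .
\]
This operator equals $T_v$ modulo $\Cpt_{\htau}$, and its range is
orthogonal to $P_0\Hil$. Thus
\[
 \dim\ker T=j+\dim\ker T^*\ge j+n .
\]
Let $0\ne y\in\ker T$. The lemma shows that $\zeta_y\ne0$ and, since
$\norm{\zeta_y}^2\le2\norm y^2$, that
$\braket{\zeta_y,L_{\kappa,\lambda}\zeta_y}\ge\mu\norm{\zeta_y}^2$.
Hence $\chi_{[\mu,\infty)}(L_{\kappa,\lambda})\zeta_y\neq0$. So
$y\mapsto\chi_{[\mu,\infty)}(L_{\kappa,\lambda})\zeta_y$ is injective on
$\ker T$. This map is given by a matrix over $\vN$, and polar decomposition
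shows that
\[
 \htau\bigl(\chi_{[\mu,\infty)}(L_{\kappa,\lambda})\bigr)\ge n+j .
\]

Now replace $v$ by $v^*$. This preserves $\gamma$, turns $j$ into $-j$, and
turns $L_{\kappa,\lambda}$ into the conjugate of $-L_{\kappa,\lambda}$ by the
unitary $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Therefore
\[
 \htau\bigl(\chi_{(-\infty,-\mu]}(L_{\kappa,\lambda})\bigr)\ge n-j .
\]
As $\dim\Hil_\lambda=2n$, both inequalities are equalities, and
$\chi_{(-\mu,\mu)}(L_{\kappa,\lambda})=0$ because $\htau$ is faithful. So
$L_{\kappa,\lambda}$ is invertible with signature $2j$.
\end{proof}

\begin{remark}\label{rem:congruence}
The link with Theorem~\ref{thm:main} is the following observation from
\cite{LM}. Take $Q=P_0\oplus P_0$ and
$s(x)^2=\frac12(1+x(1+x^2)^{-1/2})$. Then
$2w_t^2=(1+t^{-2}D^2)^{-1/2}$ and $2s_t^2-1=1-2c_t^2=2w_t^2\,t^{-1}D$, so that
\[
 2p^e_{t,\lambda}-1=WL_{t^{-1},\lambda}W\quad\text{on }\Hil_\lambda,
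 \qquad W\defeq\sqrt2\,(w_t\oplus w_t).
\]
Here $W$ is positive and invertible on $\Hil_\lambda$. Hence
$\kappa_0(p^e_{t,\lambda})$ is defined exactly when $L_{t^{-1},\lambda}$ is
invertible. In that case the signature is constant along the path
$W^aL_{t^{-1},\lambda}W^a$, $0\le a\le1$, and
\[
 \tfrac12\sig(L_{t^{-1},\lambda})
 =\htau(\kappa_0(p^e_{t,\lambda}))-\htau(p^f_{t,\lambda}).
\]
Together with Theorem~\ref{thm:localiser}, this gives
\cite[Theorem~4.13]{LM} in the larger range $\norm{[D,v]}<t\le\lambda$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:localiser} allows every threshold $\lambda>\norm{[D,v]}$.
This is optimal up to a factor of at most $2$. For the bilateral shift $v$ on
$\ell^2(\Z)$ and $D\delta_k=(k+\frac12)\delta_k$, we have $\norm{[D,v]}=1$
and $\ind T_v=-1$, whereas $\Hil_\lambda=0$ for $\lambda<\frac12$.
\end{remark}

\subsection{Numerical index pairings}
We return to a Kasparov $A$-$B$--module $(\mathcal A,E,D)$, and suppose that
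$B$ is unital with a finite faithful trace $\tau$. It remains to recognise
$\tau_*([v]\times[D])$ as an index of the kind just computed.

The compact operator $(1+D^2)^{-1}$ has dense range, so $E$ is countably
generated. By Kasparov's stabilisation theorem \cite[Theorem~6.2]{Lance}, we
may write $E=\Pi(\ell^2\otimes B)$ for an adjointable projection $\Pi$. Let
$\vN_0\defeq\Bdd(\ell^2)\mathbin{\bar\otimes}B''$ act on
$\ell^2\otimes L^2(B,\tau)$, with the trace
$\htau\defeq\operatorname{Tr}\otimes\tau$. Let $J_0\subseteq\vN_0$ be the
closed ideal generated by the projections of finite trace. Every projection
over $J_0$ has finite trace, and $[p]\mapsto\htau(p)$ defines a homomorphism
$\htau_*\colon\K_0(J_0)\to\R$ \cite[Section~6]{KNR}. The ideal $J_0$ contains
each $\Mat_k(B)$, hence also $\Cpt\otimes B$.

The corner $\vN\defeq\Pi\vN_0\Pi$ acts on
$\Hil^\tau\defeq E\otimes_BL^2(B,\tau)$. It is the von Neumann algebra
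generated by $\End_B^*(E)$, and $\htau$ takes the value
$\tau(\braket{\xi_2,\xi_1})$ on the rank-one operator
$\xi_1\braket{\xi_2,\cdot\,}$. So these are the algebra and the trace of
\cite[Section~4.4]{LM}. We have
\[
 \Cpt_B(E)=\Pi(\Cpt\otimes B)\Pi\subseteq\Pi J_0\Pi=\Cpt_{\htau}.
\]
In particular, the self-adjoint operator $D^\tau\defeq\overline{D\otimes1}$
has its resolvent in $\Cpt_{\htau}$, so its spectral projections for bounded
intervals have finite trace. Also $\norm{[D^\tau,v]}\le\norm{[D,v]}$. Thus
Section~\ref{sec:localiser} applies to $D^\tau$, and we write
$L^\tau_{\kappa,\lambda}$ for its spectral localiser.

\begin{corollary}[{cf.~\cite[Theorem~4.21]{LM}}]\label{cor:numerical}
If $\norm{[D,v]}<\kappa^{-1}\le\lambda$, then $L^\tau_{\kappa,\lambda}$ is
invertible, and its signature with respect to $\htau$ satisfies
\[
 \tfrac12\sig(L^\tau_{\kappa,\lambda})=\tau_*([v]\times[D]).
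\]
\end{corollary}

\begin{proof}
Let $\alpha$ be the image of $\braket{[v],[D]}$ in $\K_0(J_0)$. We compute
$\htau_*(\alpha)$ in two ways.

First, the inclusion $\Cpt_B(E)\subseteq J_0$ factors through
$\Cpt\otimes B$, where the pairing becomes
$[v]\times[D]\in\K_0(\Cpt\otimes B)=\K_0(B)$. This group is generated by
projections in the algebras $\Mat_k(B)$, on which $\htau$ is the matrix
extension of $\tau$. So $\htau_*(\alpha)=\tau_*([v]\times[D])$.

Second, the inclusion factors through $\Cpt_{\htau}$, where by naturality the
pairing becomes $\partial[\pi(T_v)]$. Applying \eqref{eq:index_map} to the
partial isometry in the polar decomposition of $T_v$ shows that this class is
$[\ker T_v]-[\ker T_v^*]$. So $\htau_*(\alpha)=\ind T_v$, and
Theorem~\ref{thm:localiser} finishes the proof.
\end{proof}

\begin{remark}
The identity in $\K_0(\Cpt_{\htau})$ of \cite[Theorem~4.18]{LM} follows
exactly as Theorem~\ref{thm:main} did, by using Lemma~\ref{lem:truncation}
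with $M=\vN$, $J=\Cpt_{\htau}$ and $Q=P_0\oplus P_0$. The non-zero entries of
$e_t-g_t$ are $w_t(v-1)w_t$ and its adjoint. So one may take
$\delta=2\sup_{\abs x\ge\lambda/t}c(x)s(x)$, which tends to $0$ as
$\lambda\to\infty$.
\end{remark}

\end{document}
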